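\documentclass[12pt]{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=1in,right=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ov}{\overline}
\newcommand{\res}{\mathbin{\llcorner}}

\title{A short proof of good access to the crack\\ for Griffith almost-minimizers in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

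\begin{document}

\maketitle

\begin{abstract}
Labourie, Lamberti and Lemenant proved that, near the crack of a planar Griffith almost-minimizer, the uncracked region is covered by a bounded number of John domains on which the displacement obeys a H\"older-type bound. Their argument relies on uniform rectifiability and on the theory of limits of almost-minimizers. We prove the same theorem without either tool. The only regularity result that we import is the Ahlfors-regularity of the crack.
\end{abstract}

\tableofcontents

\section{Introduction}

In Griffith's model of brittle fracture, a planar body $\Omega\subset\R^2$ with crack $K$ and displacement $u\colon\Omega\setminus K\to\R^2$ has the energy
\[
\int_{\Omega\setminus K}\A e(u):e(u)\,dx+\HH(K),
\]
where $e(u)=(\nabla u+\nabla u^T)/2$ and $\A$ is the elasticity tensor. This energy does not directly control $u$ or $\nabla u$. To estimate them up to the crack, one needs to know that $\Omega\setminus K$ has no cusps or bottlenecks.

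Such information was recently obtained by Labourie, Lamberti and Lemenant \cite{LLL}. The purpose of this paper is to give a simpler proof of their results, in the same generality (the definitions are in Section~\ref{sec_prelim}). The first statement provides paths which move away from the crack at a linear rate.

\begin{proposition}\label{prop_escape}
There are constants $\alpha\in(0,1/8]$ and $\tau>0$, depending only on $\A$, with the following property. Let $(u,K)$ be a topological almost-minimizer in $\Omega$ with gauge $h$. Suppose that $x\in\Omega\setminus K$ and $\ell>0$ satisfy $B(x,\ell)\subset\Omega$ and $h(\ell)\le\tau$. Then there is a $1$-Lipschitz curve $\gamma\colon[0,\ell]\to\Omega\setminus K$ with $\gamma(0)=x$ and
\begin{equation}\label{eq_escape}
\dist(\gamma(t),K)\ge\alpha\bigl(t+\dist(x,K)\bigr)\quad\text{for all }t\in[0,\ell].
\end{equation}
\end{proposition}

We call $\gamma$ an \emph{escape path}. The main theorem is \cite[Theorem 1.2]{LLL}.

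\begin{theorem}\label{thm_main}
There are constants $\kappa\ge3$, $\tau>0$, $n_0\in\N$ and $\alpha_J\in(0,1)$, depending only on $\A$, with the following property. Let $(u,K)$ be a topological almost-minimizer in $\Omega$ with gauge $h$. Suppose that $x_0\in K$ and $r_0>0$ satisfy
\begin{equation}\label{eq_r0}
B(x_0,\kappa r_0)\subset\Omega\quad\text{and}\quad h(\kappa r_0)\le\tau.
\end{equation}
Then for each $r\in(0,r_0]$ one can find at most $n_0$ John domains $U_i$, with constant $\alpha_J$ and centers $x_i\in\partial B(x_0,2r)$, such that
\begin{equation}\label{eq_cover}
B(x_0,r)\setminus K\subset\bigcup_iU_i\subset B(x_0,3r)\setminus K
\end{equation}
and
\begin{equation}\label{eq_holder}
|u(x)-u(y)|\le Cr^{1/2}\quad\text{for all $i$ and all }x,y\in U_i.
\end{equation}
The constant $C$ depends on $\A$, $r_0$ and the pair $(u,K)$ in $B(x_0,\kappa r_0)$, but not on $r$.
\end{theorem}

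As in \cite{LLL}, it has two consequences.

\begin{theorem}\label{thm_sbv}
If $(u,K)$ is a topological almost-minimizer in $\Omega$ and $U\Subset\Omega$ is open, then $u\in L^\infty(U)\cap H^1(U\setminus K)$, and $u\in SBV^2(U)$.
\end{theorem}

\begin{corollary}\label{cor_traces}
If $(u,K)$ is a topological almost-minimizer in $\Omega$ and $x_0\in K$, then at most $n_0$ vectors of $\R^2$ arise as $\lim_ku(y_k)$ with $y_k\in\Omega\setminus K$ and $y_k\to x_0$.
\end{corollary}

To our knowledge, \cite{LLL} contains the only earlier proof. It adapts the scheme devised by Bonnet and David for the Mumford--Shah functional (see \cite{BD}, \cite[Section 68]{David} and the account in \cite{LLtraces}). One shows that the complementary components of a limit crack are unbounded, then that they contain large disks, and one obtains escape paths by compactness and iteration. In \cite{LLL} this rests on two substantial papers. The uniform concentration property and the limit theorem of \cite{LLconc} ensure that limits are global minimizers. The uniform rectifiability theorem of \cite{Lab} (see also \cite{FLS2}), combined with Carleson estimates, then produces the large disks.

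We keep this scheme, but we take limits only of the \emph{energy measures}. We never construct a limit displacement, and we need neither the minimality nor the rectifiability of the limit crack. The reason is that the argument only involves continua of finite length and reduced boundaries. These sets are automatically rectifiable, and at almost every point of a rectifiable set \emph{any} Radon measure blows up to a multiple of the length measure on a line. A direct comparison shows that in our case the multiple is $1$. A bounded component is then impossible, because it could be sealed off at almost no cost and reopened with a definite gain. An unbounded component without large disks is impossible too, because its two sides would merge into a curve of multiplicity at least $2$ when seen from far away. In this way the density bounds of \cite{FLS}, which are also used in \cite{LLL}, become the only input from the regularity theory.

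Several ingredients are borrowed, although we prove them here. Blowing up a limit of energy measures is the method of Fonseca and M\"uller \cite{FM}; see also \cite{DGM} for the Plateau problem. The lower bound in Lemma~\ref{lem_one} is a qualitative special case of the slicing argument of \cite[Section 4]{LLconc}. Opening a bounded component at a flat point is the idea of \cite{BD} and \cite[Proposition 3.1]{LLL}. Our John domains are unions of carrots grouped by their endpoints, as in \cite{SZ,Zhang} and much as in \cite{LLL}. The chaining arguments for $u$ are classical and parallel to \cite[Section 4]{LLL}.

Section~\ref{sec_prelim} collects the definitions and the facts that we quote. Section~\ref{sec_escape} contains the new argument and the proof of Proposition~\ref{prop_escape}. Theorem~\ref{thm_main} and Corollary~\ref{cor_traces} are proved in Section~\ref{sec_morrey}, and Theorem~\ref{thm_sbv} in Section~\ref{sec_sbv}.

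\section{Preliminaries and notation}\label{sec_prelim}

\subsection{Setting, competitors and almost-minimizers}

The set $\Omega\subset\R^2$ is open. The tensor $\A$ vanishes on skew-symmetric matrices and is positive definite on symmetric ones, so $\A e(u):e(u)$ is comparable to $|e(u)|^2$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. Disks $B(x,r)$ are open, $B_r=B(0,r)$, and $f_D$ is the mean of $f$ over $D$.

A pair $(u,K)$ is \emph{admissible} if $K$ is relatively closed in $\Omega$ and $u\in H^1_{\rm loc}(\Omega\setminus K;\R^2)$. Its \emph{energy measure} is
\[
\mu_{u,K}(Z)=\int_{Z\setminus K}\A e(u):e(u)\,dx+\HH(Z\cap K).
\]
Given a disk $B\Subset\Omega$, an admissible pair $(v,L)$ is a \emph{topological competitor} of $(u,K)$ in $B$ if the two pairs agree outside $B$, and if any two points of $\Omega\setminus(K\cup B)$ which are connected in $\Omega\setminus L$ are also connected in $\Omega\setminus K$. A \emph{gauge} is a nondecreasing function $h\colon(0,\infty)\to[0,\infty]$ with $h(0^+)=0$.

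\begin{definition}
An admissible pair $(u,K)$ with locally finite energy is a \emph{topological almost-minimizer} with gauge $h$ if $\HH(K\cap B(x,r))>0$ for all $x\in K$ and $r>0$, and if
\[
\mu_{u,K}(B(x,r))\le\mu_{v,L}(B(x,r))+rh(r)
\]
whenever $B(x,r)\Subset\Omega$ and $(v,L)$ is a topological competitor in $B(x,r)$.
\end{definition}

Local finiteness of the energy is part of the definition in \cite{FLS,LLconc} and is implicit in \cite{LLL}. The rescaled pair $\bigl(r^{-1/2}u(x+r\,\cdot),(K-x)/r\bigr)$ is a topological almost-minimizer with gauge $h(r\,\cdot)$. Its energy measure is $\mu_{u,K}^{x,r}$, where we write
\[
\mu^{x,r}(Z)=r^{-1}\mu(x+rZ).
\]
The following result is \cite[Theorem 2.3]{FLS}, together with the elementary upper bound stated just before it. It builds on \cite{CFI,CCI}.

\begin{theorem}[Ahlfors-regularity]\label{thm_AR}
There are $\varepsilon_0,c_0\in(0,1)$, depending only on $\A$, such that if $(u,K)$ is a topological almost-minimizer with gauge $h$, $B(x,r)\subset\Omega$ and $h(r)\le\varepsilon_0$, then
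\begin{align}
\mu_{u,K}(B(x,r))&\le(2\pi+h(r))r\le8r,\label{eq_upper}\\
\HH(K\cap B(x,r))&\ge c_0r\quad\text{if }x\in K.\label{eq_lower}
\end{align}
\end{theorem}

\subsection{John domains and Korn's inequality}

A bounded open set $U$ is a \emph{John domain} with center $x_*\in U$ and constant $\alpha_J\in(0,1)$ if each $x\in U$ is joined to $x_*$ by a \emph{John curve}. This is a $1$-Lipschitz map $\gamma\colon[0,\ell]\to U$ with $\gamma(0)=x$, $\gamma(\ell)=x_*$ and $\dist(\gamma(t),U^c)\ge\alpha_Jt$ for all $t$. In particular $U$ is connected.

Korn's inequality states that if $D$ is a bounded connected Lipschitz domain and $u\in H^1(D;\R^2)$, then $\|u-a\|_{H^1(D)}\le C_D\|e(u)\|_{L^2(D)}$ for some rigid motion $a$. By scaling, there is a universal $C$ such that
\begin{equation}\label{eq_korn}
\int_Q|\nabla u-(\nabla u)_Q|^2\,dx\le C\int_Q|e(u)|^2\,dx\quad\text{for every disk }Q.
\end{equation}
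If we extend $u-a$ to $H^1(\R^2;\R^2)$ and add $a$ back, we obtain $w\in H^1_{\rm loc}(\R^2;\R^2)$ with
\begin{equation}\label{eq_ext}
w=u\ \text{in }D,\qquad\int_{\R^2}\A e(w):e(w)\,dx\le C\int_D\A e(u):e(u)\,dx.
\end{equation}
Here $C$ depends only on $\A$ and on the shape of $D$ up to similarities.

\subsection{Rectifiable sets}

We use three textbook facts. Convergence of measures is always tested against continuous functions with compact support.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} A continuum (a compact connected set) of finite $\HH$ measure is rectifiable, and its measure is at least its diameter \cite[Chapter 3]{Falconer}.
\item\label{R2} Let $\mu$ be a Radon measure and $\Gamma$ a rectifiable Borel set of locally finite $\HH$ measure. Let $\theta\,\HH\res\Gamma$ be the absolutely continuous part of $\mu$ with respect to $\HH\res\Gamma$. Then for $\HH$-a.e.\ $x\in\Gamma$ there is a line $T$ through $0$ such that $\mu^{x,r}\to\theta(x)\HH\res T$ as $r\to0$. (Apply \cite[Theorem 2.83]{AFP} to the absolutely continuous part. By \cite[Theorem 2.22]{AFP}, the singular part gives mass $o(r)$ to $B(x,r)$.)
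\item\label{R3} An open set $G$ whose boundary has locally finite $\HH$ measure has locally finite perimeter. Its reduced boundary $\partial^*G\subset\partial G$ is rectifiable, and $G$ has density $1/2$ at each point of $\partial^*G$. For an open rectangle $Q$, the perimeter $\HH(\partial^*G\cap Q)$ is at least the integral of the variations of $\mathbf 1_G$ on the vertical sections of $Q$ \cite[Sections 3.5 and 3.11]{AFP}.
\end{enumerate}

\subsection{Limit measures}

Let $(u_k,K_k)$ be topological almost-minimizers in open sets $\Omega_k$, with gauges $h_k$. We call the sequence \emph{asymptotically minimal} if, for every $R>0$, we have $B_R\subset\Omega_k$ for large $k$ and $h_k(R)\to0$. By \eqref{eq_upper}, the energy measures $\mu_k=\mu_{u_k,K_k}$ then converge along a subsequence.

Let $\M$ be the set of all measures on $\R^2$ obtained as such limits. Each $\mu\in\M$ satisfies $\mu(B(x,r))\le8r$, so convergence in $\M$ is metrizable. The set $\M$ is invariant under $\mu\mapsto\mu^{x,r}$, and it is compact by a diagonal argument. For $\mu\in\M$, the role of the crack is played by
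\[
\Sigma(\mu)=\{x\in\R^2:\mu(\ov B(x,r))\ge c_0r\text{ for all }r>0\}.
\]

\begin{lemma}\label{lem_usc}
Let $\mu_k\to\mu$. Suppose either that $\mu_k$ are the energy measures of an asymptotically minimal sequence and $F_k=K_k$, or that $\mu_k\in\M$ and $F_k=\Sigma(\mu_k)$. Then every cluster point of a sequence $x_k\in F_k$ lies in $\Sigma(\mu)$. Hence a compact set disjoint from $\Sigma(\mu)$ is disjoint from $F_k$ for large $k$.
\end{lemma}

\begin{proof}
Assume that $x_k\to x$ along a subsequence, and let $0<s<r$. Along this subsequence, $\mu(\ov B(x,r))\ge\limsup_k\mu_k(\ov B(x_k,s))\ge c_0s$, by \eqref{eq_lower} or by the definition of $\Sigma(\mu_k)$. Now let $s\to r$.
\end{proof}

In particular $\Sigma(\mu)$ is closed. By the $5r$-covering lemma, it has locally finite $\HH$ measure.

\section{Escape paths}\label{sec_escape}

\subsection{Limit measures have density one on rectifiable sets}

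Given a disk $V=B(x,r)$, a unit vector $\nu$ and $\eta\in(0,1/4)$, we cut $V$ into two caps, two open chords and a strip:
\begin{gather*}
D^\pm=\{y\in V:\pm(y-x)\cdot\nu>\eta r\},\qquad I^\pm=\{y\in V:\pm(y-x)\cdot\nu=\eta r\},\\
S=\{y\in V:|(y-x)\cdot\nu|<\eta r\}.
\end{gather*}
The two ends of the strip form the set $W=\partial V\cap\ov S$. Thus $\partial S=I^+\cup I^-\cup W$, with $\HH(I^\pm)\le2r$ and $\HH(W)\le5\eta r$. We write $C_\eta$ for the constant of \eqref{eq_ext} in a cap; it depends only on $\eta$ and $\A$.

Our basic operation pushes the crack onto the lower chord. We call it \emph{straightening} the pair in $V$.

\begin{lemma}\label{lem_straight}
Let $(u,K)$ be admissible, $V\Subset\Omega$ and $K\cap\ov{D^\pm}=\emptyset$. Let $w$ be the extension \eqref{eq_ext} of $u|_{D^+}$, and set
\[
L=(K\setminus S)\cup W\cup I^-,\qquad v=w\ \text{in }S,\qquad v=u\ \text{elsewhere}.
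\]
Then $(v,L)$ is admissible, and two points outside $S$ which are connected in $\Omega\setminus L$ are connected in $\Omega\setminus K$.
\end{lemma}

\begin{proof}
The set $\Omega\setminus L$ is the union of the open sets $S\cup I^+\cup D^+$, where $v=w$, and $\Omega\setminus(K\cup\ov S)$, where $v=u$. So $(v,L)$ is admissible. If a path in $\Omega\setminus L$ has its endpoints outside $S$ and meets $\ov S$, then its first and last points in $\ov S$ lie on $I^+$. Joining these two points along $I^+$ gives a path which avoids $K$.
\end{proof}

\begin{lemma}\label{lem_one}
Let $T$ be a line through $0$ and $\theta>0$. If $\theta\,\HH\res T\in\M$, then $\theta=1$.
\end{lemma}

\begin{proof}
Let $(u_k,K_k)$ be asymptotically minimal with $\mu_k\to\theta\,\HH\res T$. Fix $\eta\in(0,1/4)$ and cut $V=B_1$ as above, with $\nu\perp T$. Then $\mu_k(S)\to2\theta$ and $\mu_k(D^\pm)\to0$. By Lemma~\ref{lem_usc}, $K_k\cap\ov{D^\pm}=\emptyset$ for large $k$. Straightening in $B_1$ gives a topological competitor in $B_2$, so
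\[
\mu_k(S)\le2+5\eta+C_\eta\mu_k(D^+)+2h_k(2).
\]
Letting $k\to\infty$ and then $\eta\to0$, we get $\theta\le1$.

Suppose that $\theta<1$. We will show that the crack in $S$ can be erased. Let $w_k^\pm$ be the extension \eqref{eq_ext} of $u_k|_{D^\pm}$. Since $e(w_k^\pm)\to0$ in $L^2$, there are rigid motions $a_k^\pm$ such that $w_k^\pm-a_k^\pm\to0$ in $L^2(B_1)$. Moreover,
\begin{equation}\label{eq_L1}
\int_{B_1\setminus K_k}|e(u_k)|\,dx\to0.
\end{equation}
Indeed, the $\varepsilon$-neighborhood of $T$ contributes at most $C\varepsilon^{1/2}$ by the Cauchy--Schwarz inequality, and the energy in the rest of $B_1$ tends to $0$.

Take a unit vector $\xi$ with $\xi\cdot\nu>\max(\theta,3/4)$. Let $P$ be the open square with center $-\xi/2$, side length $1/10$, and two sides parallel to $\xi$. Then $P\subset D^-$, $P+\xi\subset D^+$, and the rectangle $Z=\ov P+[0,1]\xi$ lies in $B_1$. Let $P_k$ be the open set of those $y\in P$ for which the segment $[y,y+\xi]$ misses $K_k$. Projecting $K_k\cap Z$ orthogonally onto $\xi^\perp$, we find
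\[
\limsup_k|P\setminus P_k|\le\frac1{10}\limsup_k\mu_k(Z)\le\frac{\theta}{100\,\xi\cdot\nu}<|P|.
\]
So $|P_k|$ is bounded away from $0$ for large $k$. Since $a_k^+(y+\xi)\cdot\xi=a_k^+(y)\cdot\xi$, the affine function $f_k=(a_k^+-a_k^-)\cdot\xi$ satisfies, for a.e.\ $y\in P_k$,
\[
f_k(y)=(a_k^+-w_k^+)(y+\xi)\cdot\xi+(w_k^--a_k^-)(y)\cdot\xi+\int_0^1e(u_k)(y+t\xi)\,\xi\cdot\xi\,dt.
\]
With \eqref{eq_L1}, this gives $\int_{P_k}|f_k|\to0$. For a nonzero affine function $f$, the part of $B_1$ where $|f|\le\varepsilon\sup_{B_1}|f|$ has area at most $C\varepsilon$. Hence $f_k\to0$ uniformly on $B_1$. Using two independent directions $\xi$, we conclude that $w_k^+-w_k^-\to0$ in $L^2(B_1)$.

Fix a Lipschitz function $\varphi$ equal to $1$ on $D^+$ and to $0$ on $D^-$, and define an admissible pair by
\[
L_k=(K_k\setminus S)\cup W,\qquad v_k=\varphi w_k^++(1-\varphi)w_k^-\ \text{in }B_1,\qquad v_k=u_k\ \text{elsewhere}.
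\]
Then $e(v_k)\to0$ in $L^2(B_1)$. A path avoiding $L_k$ can enter or leave $\ov S$ only through $I^+\cup I^-$. As $P_k\ne\emptyset$, these two chords lie in the same component of $\Omega_k\setminus K_k$. So $(v_k,L_k)$ is a topological competitor in $B_2$, and almost-minimality gives $2\theta\le5\eta$ in the limit. This is false for small $\eta$.
\end{proof}

\begin{corollary}\label{cor_one}
Let $\mu\in\M$ and let $\Gamma\subset\Sigma(\mu)$ be a rectifiable Borel set. Then $\mu\ge\HH\res\Gamma$, and $\HH$-a.e.\ $x\in\Gamma$ is a \emph{flat point} of $\mu$, meaning that $\mu^{x,r}\to\HH\res T$ as $r\to0$ for some line $T$ through $0$.
\end{corollary}

\begin{proof}
The limit $\theta(x)\HH\res T$ in \ref{R2} belongs to $\M$, and $\theta(x)>0$ because $x\in\Sigma(\mu)$. Hence $\theta(x)=1$.
\end{proof}

\subsection{No bounded connected component for a limit measure}

\begin{proposition}\label{prop_unbounded}
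If $\mu\in\M$, every component of $\R^2\setminus\Sigma(\mu)$ is unbounded.
\end{proposition}

\begin{proof}
Suppose that $O$ is a bounded component. We fill its holes: let $G$ be the complement of the unbounded component of $\R^2\setminus O$. Then $G$ is a bounded simply connected domain, so $\Gamma=\partial G$ is a continuum. Since $\Gamma\subset\partial O\subset\Sigma(\mu)$, it is rectifiable by \ref{R1}, and almost all its points are flat. Fix $R$ such that $\ov G\subset B_{R-1}$.

\emph{Step 1. Choice of disks.} Call a disk of radius $r\le1$ centered on $\Gamma$ \emph{$\eta$-good} if, when it is cut with parameter $\eta$ and a suitable $\nu$,
\begin{equation}\label{eq_good}
\Sigma(\mu)\cap\ov{D^\pm}=\emptyset,\qquad C_\eta\,\mu(\ov{D^\pm})<\eta r,\qquad\mu(S)>(2-\eta)r.
\end{equation}
All sufficiently small disks centered at a flat point are $\eta$-good; for the first condition, use Lemma~\ref{lem_usc}. Each cap of a good disk is either contained in $G$ or disjoint from $G$.

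By \ref{R3}, $\partial^*G$ has positive length, so it contains a flat point. Let $\eta_0=1/10$, and take a small $\eta_0$-good disk $V_0$ of radius $r_0$ centered there. The set $G$ has density $1/2$ at the center, while the strip has area at most $4\eta_0r_0^2<|V_0|/4$. So if $r_0$ is small, exactly one cap lies in $G$. We choose the sign of $\nu$ so that
\[
D_0^-\subset G\quad\text{and}\quad D_0^+\cap G=\emptyset.
\]
The disk $V_0$ is now fixed. Let $\eta\in(0,1/4)$. The Vitali--Besicovitch covering theorem gives $\eta$-good disks $V_1,\dots,V_n$ such that $\ov{V_0},\dots,\ov{V_n}$ are pairwise disjoint and
\[
\HH\Bigl(\Gamma\setminus\bigcup_{j=0}^n\ov{V_j}\Bigr)\le\eta.
\]
We give the index $j$ to the radius and the parts of $V_j$, and set $\eta_j=\eta$ for $j\ge1$. By \eqref{eq_good}, $\sum_jr_j\le\mu(B_R)\le8R$.

Let $(u_k,K_k)$ be asymptotically minimal with $\mu_k\to\mu$. For large $k$, \eqref{eq_good} also holds in each $V_j$ with $K_k$ and $\mu_k$ in place of $\Sigma(\mu)$ and $\mu$.

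\emph{Step 2. Sealing the component.} Start from the pair $(u_k,K_k\cup\Gamma)$ and straighten it successively in $V_0,\dots,V_n$. Call the result $(v,L)$, and let $w_j$ be the extension used in $V_j$. By Lemma~\ref{lem_straight},
\begin{equation}\label{eq_conn}
\begin{gathered}
\text{points outside $\textstyle\bigcup_jS_j$ which are connected in $\Omega_k\setminus L$}\\
\text{are connected in $\Omega_k\setminus(K_k\cup\Gamma)$.}
\end{gathered}
\end{equation}
Let $G^\pm$ be the component of $\Omega_k\setminus L$ containing $D_0^\pm$, and note that $S_0\subset G^+$. By \eqref{eq_conn}, $G^-\subset G\cup\bigcup_jS_j$. Therefore $G^-\subset B_R$ and $G^-\ne G^+$.

\emph{Step 3. Reopening it.} We erase the chord $I_0^-=L\cap V_0$ and use $w_0$ in the whole of $G^-$:
\[
L'=L\setminus V_0,\qquad v'=w_0\ \text{in }G^-\cup I_0^-,\qquad v'=v\ \text{elsewhere}.
\]
This pair is admissible, because $G^-$ is a component of $\Omega_k\setminus L$ and $v'=w_0$ throughout $V_0$. Erasing the chord merges $G^-$ with $G^+$ and leaves the other components unchanged. Since $G^-\subset B_R$, this creates no new connection between points outside $B_R$. In view of \eqref{eq_conn}, $(v',L')$ is a topological competitor of $(u_k,K_k)$ in $B_R$.

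Compared with $(u_k,K_k)$, we have removed the energy $\mu_k(S_j)>(2-\eta_j)r_j$ for each $j\ge0$. For each $j\ge0$ we have added $W_j$ and at most the elastic energy of $w_j$ in $\R^2$, which together cost at most $6\eta_jr_j$. We have also added the chords $I_j^-$ for $j\ge1$, and the part of $\Gamma$ outside the closed disks. Hence
\[
\sum_{j=0}^n(2-\eta_j)r_j\le\sum_{j=0}^n6\eta_jr_j+\sum_{j=1}^n2r_j+\eta+Rh_k(R).
\]
Letting $k\to\infty$ yields $(2-7\eta_0)r_0\le(56R+1)\eta$. Since $r_0$ and $R$ do not depend on $\eta$, this is a contradiction for small $\eta$.
\end{proof}

\subsection{Construction of escape paths}

\begin{proposition}\label{prop_disks}
If $\mu\in\M$, every component of $\R^2\setminus\Sigma(\mu)$ contains arbitrarily large disks.
\end{proposition}

\begin{proof}
Suppose that $\dist(\cdot,\Sigma(\mu))\le m<\infty$ on a component $O$. We may assume that $0\in O$. As $O$ is unbounded, for each integer $n\geq 1$ there is an arc $\Gamma_n\subset O\cap\ov{B_n}$ from $0$ to $\partial B_n$. Along a subsequence, $\mu^{0,n}$ converges to some $\sigma\in\M$, and $\Gamma_n/n$ converges in Hausdorff distance to a continuum $\Gamma$ joining $0$ to $\partial B_1$. Since $\Gamma_n/n$ lies within distance $m/n$ of $\Sigma(\mu^{0,n})$, Lemma~\ref{lem_usc} gives $\Gamma\subset\Sigma(\sigma)$.

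By \ref{R1} and Corollary~\ref{cor_one}, there are $x\in\Gamma$ and a line $T$ such that $\sigma^{x,\rho}\to\HH\res T$ as $\rho\to0$. Choose $x_n\in\Gamma_n$ with $x_n/n\to x$. For fixed $\rho$ we have $\mu^{x_n,\rho n}\to\sigma^{x,\rho}$. A diagonal choice therefore gives $y_j\in O$ and $\rho_j\to\infty$ such that
\[
\sigma_j:=\mu^{y_j,\rho_j}\to\HH\res T.
\]

Take coordinates in which $T$ is the horizontal axis. The set $O_j=(O-y_j)/\rho_j$ is an unbounded component of $\R^2\setminus\Sigma(\sigma_j)$. It contains $0$ and lies within distance $m/\rho_j$ of $\Sigma(\sigma_j)$. By Lemma~\ref{lem_usc}, for large $j$,
\[
O_j\cap[-1,1]^2\subset[-1,1]\times(-1/2,1/2).
\]
So $O_j$ contains a path inside this square from $0$ to a vertical side, say the right one for infinitely many $j$. Let $Q=(0,1)\times(-1,1)$. For these $j$, each vertical section of $Q$ meets the open set $O_j$ and avoids it near both ends. Thus $\mathbf 1_{O_j}$ has variation at least $2$ on each section. Since $\partial O_j\subset\Sigma(\sigma_j)$, \ref{R3} and Corollary~\ref{cor_one} give
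\[
\sigma_j(Q)\ge\HH(\partial^*O_j\cap Q)\ge2.
\]
This contradicts $\limsup_j\sigma_j(\ov Q)\le\HH(T\cap\ov Q)=1$.
\end{proof}

The rest of the section is the compactness and iteration argument of \cite{BD,David,LLL}.

\begin{lemma}\label{lem_step}
There is $\Lambda\ge2$, depending only on $\A$, with the following property. Let $(u,K)$ be a topological almost-minimizer in $\Omega$ with gauge $h$, and suppose that
\[
\dist(x,K)\ge r>0,\qquad B(x,\Lambda r)\subset\Omega,\qquad h(\Lambda r)\le1/\Lambda.
\]
Then some path of length less than $\Lambda r$ starts at $x$, stays at distance at least $r/\Lambda$ from $K$, and ends at distance at least $2r$ from $K$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $(u_k,K_k)$ for each integer $\Lambda=k\geq 2$, and we may rescale it so that $x=0$ and $r=1$. This sequence is asymptotically minimal, so $\mu_k\to\mu\in\M$ along a subsequence. As $\Sigma(\mu)$ has zero area, we can pick $y\in B_{1/2}\setminus\Sigma(\mu)$. By Proposition~\ref{prop_disks}, a polygonal path $\Pi\subset\R^2\setminus\Sigma(\mu)$ joins $y$ to a point $z$ with $\ov B(z,2)\cap\Sigma(\mu)=\emptyset$. By Lemma~\ref{lem_usc}, for large $k$ the set $K_k$ misses $\ov B(z,2)$ and a fixed neighborhood of $\Pi$. It also misses $B_1$. So the fixed path $[0,y]\cup\Pi$ has the required properties for large $k$, a contradiction.
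\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_escape}]
Set $\alpha=1/(2\Lambda^2)$ and $\tau=\min(1/\Lambda,\varepsilon_0)$. We may assume that $K\ne\emptyset$. Put $\rho_j=2^j\dist(x,K)$ and $t_j=\Lambda(\rho_j-\rho_0)$, so that $t_{j+1}-t_j=\Lambda\rho_j$.

We start from $\gamma(0)=x$. Suppose that $\gamma$ is defined and $1$-Lipschitz on $[0,t_j]\subset[0,\ell]$, with $\dist(\gamma(t_j),K)\ge\rho_j$. If $t_{j+1}\le\ell$, then $B(\gamma(t_j),\Lambda\rho_j)\subset B(x,\ell)$ and $h(\Lambda\rho_j)\le\tau$. In this case we spend the interval $[t_j,t_{j+1}]$ along the path given by Lemma~\ref{lem_step} at $\gamma(t_j)$ with $r=\rho_j$. If $t_{j+1}>\ell$, we keep $\gamma$ constant on $[t_j,\ell]$ and stop. In both cases, for $t_j\le t\le\min(t_{j+1},\ell)$ we have $t+\rho_0\le2\Lambda\rho_j$, and so
\[
\dist(\gamma(t),K)\ge\rho_j/\Lambda\ge\alpha(t+\rho_0).\qedhere
\]
\end{proof}

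\section{Morrey--Campanato estimates and local John domains}\label{sec_morrey}

In this section $(u,K)$ is a topological almost-minimizer with gauge $h$, and $d=\dist(\cdot,K)$. We keep the above values of $\alpha$ and $\tau$, and set
\[
\kappa=1+2/\alpha\ge17,\qquad\alpha_J=\alpha/12,\qquad n_0=\lceil16\pi/\alpha\rceil.
\]

\subsection{Oscillation control along a path}

We will apply the following lemma first to $\nabla u$ and then to $u$.

\begin{lemma}\label{lem_chain}
Let $0<a<b$, $\lambda\in(0,1)$ and $\beta\in\{-1/2,1/2\}$. Let $\gamma\colon[a,b]\to\R^2$ be $1$-Lipschitz and $Q_t=B(\gamma(t),\lambda t)$. If $\fint_{Q_t}|f-f_{Q_t}|\le mt^\beta$ for all $t\in[a,b]$, then
\[
|f_{Q_a}-f_{Q_b}|\le C(\lambda)\,m\max(a^\beta,b^\beta).
\]
\end{lemma}

\begin{proof}
Let $q=1+\lambda/2$. If $s\le t\le qs$, both $Q_s$ and $Q_t$ contain the disk $B(\gamma(s),\lambda s/2)$, whose radius is comparable to theirs. Hence $|f_{Q_s}-f_{Q_t}|\le Cms^\beta$. Apply this to consecutive terms of the sequence $\min(q^ja,b)$ until it reaches $b$, and sum the geometric series.
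\end{proof}

\begin{lemma}\label{lem_morrey}
Let $x_0\in\Omega$ and $r_0>0$ satisfy \eqref{eq_r0}. There is $M<\infty$ such that
\begin{equation}\label{eq_morrey}
\int_{B(z,\rho)}|\nabla u|^2\,dx\le M\rho\quad\text{for }z\in B(x_0,3r_0)\setminus K\text{ and }0<\rho\le\frac\alpha2\min(d(z),3r_0).
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=\alpha/2$ and $a=\rho/\lambda\le\min(d(z),3r_0)$. Let $\gamma\colon[0,r_0]\to\Omega\setminus K$ be an escape path from $z$, and set $Q_t=B(\gamma(t-a),\lambda t)$ for $a\le t\le b:=a+r_0$. Then $Q_a=B(z,\rho)$ and $Q_t\subset B(x_0,5r_0)$. By \eqref{eq_escape}, $d\ge\lambda t$ on $Q_t$. From \eqref{eq_korn} and \eqref{eq_upper} we get
\begin{equation}\label{eq_osc}
\fint_{Q_t}|\nabla u-(\nabla u)_{Q_t}|^2\,dx\le C/t,
\end{equation}
with $C=C(\A)$. Lemma~\ref{lem_chain} with $\beta=-1/2$ then gives $|(\nabla u)_{Q_a}|\le Ca^{-1/2}+|(\nabla u)_{Q_b}|$. The last disk $Q_b$ has radius at least $\lambda r_0$ and lies in the fixed compact set
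\[
F=\{y\in\ov B(x_0,5r_0):d(y)\ge\lambda r_0\}\subset\Omega\setminus K.
\]
So $|(\nabla u)_{Q_b}|^2\le Cr_0^{-2}\int_F|\nabla u|^2$. Since $a\le3r_0$, these bounds and \eqref{eq_osc} at $t=a$ prove \eqref{eq_morrey} with $M=C\bigl(1+r_0^{-1}\int_F|\nabla u|^2\bigr)$.
\end{proof}

By Morrey's Dirichlet growth theorem, \eqref{eq_morrey} implies that $u$ has a continuous representative in $\Omega\setminus K$. We use it from now on.

\subsection{Local John domains and H\"older bounds}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We may assume that $x_0=0$, so that $d(y)\le|y|$ for all $y$. Fix $r\in(0,r_0]$.

\emph{Step 1. The covering.} For each $x\in B_r\setminus K$, choose an escape path $\gamma_x$ from $x$ with $\ell=2r/\alpha$. Since $|\gamma_x(\ell)|\ge d(\gamma_x(\ell))\ge2r$, it meets $\partial B_{2r}$ at a first time $s_x\ge r$. The point $y_x=\gamma_x(s_x)$ satisfies $d(y_x)\ge\alpha r$. Consider the carrot
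\[
Y_x=\bigcup_{0\le t\le s_x}B\bigl(\gamma_x(t),\tfrac12d(\gamma_x(t))\bigr),
\]
which contains $x$ and lies in $B_{3r}\setminus K$. Divide $\partial B_{2r}$ into $n_0$ arcs of length at most $\alpha r/4$, and discard those containing no point $y_x$. Let $U_i$ be the union of the carrots $Y_x$ for which $y_x$ lies in the $i$-th arc, and let $x_i$ be one of these points $y_x$. The sets $U_i$ are open and satisfy \eqref{eq_cover}.

\emph{Step 2. The John condition.} Let $z\in U_i$. Then $z\in B(p,d(p)/2)$ for some point $p=\gamma_x(s)$, $s\le s_x$, on one of the paths defining $U_i$. We follow $[z,p]$ at unit speed, then $\gamma_x$ on $[s,s_x]$, then $[y_x,x_i]$ at unit speed.

On the first segment, the distance to the complement of $B(p,d(p)/2)$ is at least the elapsed time. Next, the point $\gamma_x(t)$ is at distance at least $d(\gamma_x(t))/2$ from $U_i^c$, and it is reached at a time at most
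\[
\tfrac12d(p)+(t-s)\le\tfrac12d(\gamma_x(t))+\tfrac32(t-s)\le\tfrac2\alpha\,d(\gamma_x(t)).
\]
Finally, $|y_x-x_i|\le\alpha r/4\le d(y_x)/4$. So the last segment stays at distance at least $d(y_x)/4$ from $U_i^c$, and it ends at a time at most $3d(y_x)/\alpha$. Hence $U_i$ is a John domain with center $x_i$ and constant $\alpha_J=\alpha/12$.

\emph{Step 3. The oscillation of $u$.} Let $b=\dist(x_i,U_i^c)/\alpha_J$. As $0\notin U_i$, we have $b\le2r/\alpha_J$. A John curve $\gamma$ from a point $x\in U_i$ reaches $x_i$ by the time $b$, and it remains a John curve if we let it rest at $x_i$ until that time. For $0<t\le b$, set $Q_t=B(\gamma(t),\lambda t)$ with $\lambda=\alpha\alpha_J/2$. Since $\alpha_Jt\le d(\gamma(t))\le3r_0$, the bound \eqref{eq_morrey} applies to $Q_t$. By Poincar\'e's inequality,
\[
\fint_{Q_t}|u-u_{Q_t}|\le C\Bigl(\int_{Q_t}|\nabla u|^2\Bigr)^{1/2}\le C(Mt)^{1/2}.
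\]
We apply Lemma~\ref{lem_chain} on $[a,b]$ with $\beta=1/2$ and let $a\to0$. By continuity of $u$ at $x$,
\[
|u(x)-u_{Q_b}|\le C(Mr)^{1/2},
\]
with $C=C(\A)$. The disk $Q_b=B(x_i,\lambda b)$ does not depend on $x$, and $M$ does not depend on $r$. This proves \eqref{eq_holder}.
\end{proof}

\subsection{Finite number of traces}

\begin{proof}[Proof of Corollary~\ref{cor_traces}]
Choose $r_0$ satisfying \eqref{eq_r0}. For every $r\le r_0$, all the limit values lie in the sets $\ov{u(U_i)}$. There are at most $n_0$ such sets, each of diameter at most $Cr^{1/2}$. So among any $n_0+1$ limit values, two are within $Cr^{1/2}$ of each other. As $r$ is arbitrarily small, two of them coincide.
\end{proof}

\section{Proof of Theorem \ref{thm_sbv}}\label{sec_sbv}

Korn's inequality is known to hold in John domains, see for instance \cite{DRS}. We recall the classical chain argument, since we need it for fields which are a priori only locally in $H^1$.

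\begin{lemma}\label{lem_kornjohn}
If $U$ is a John domain, $u\in H^1_{\rm loc}(U;\R^2)$ and $e(u)\in L^2(U)$, then $\nabla u\in L^2(U)$.
\end{lemma}

\begin{proof}
Take a Whitney family of disks $Q=B(c,\frac12\dist(c,U^c))$ with bounded overlap, such that the concentric disks $\frac12Q$ cover $U$. Fix $Q_*$ such that $\frac12Q_*$ contains the center of $U$. Put $m_Q=(\nabla u)_Q$ and $b_Q=(\fint_Q|e(u)|^2)^{1/2}$. If $\frac12Q$ meets $\frac12Q'$, then $Q\cap Q'$ contains a disk of size comparable to both, so \eqref{eq_korn} gives $|m_Q-m_{Q'}|\le C(b_Q+b_{Q'})$.

Let $x\in\frac12Q$. We can link $Q$ to $Q_*$ by a chain of distinct disks $Q'$ such that each $\frac12Q'$ meets the next one and meets a fixed John curve from $x$. The John condition gives $x\in NQ'$ for all of them, with $N=4/\alpha_J$. Hence
\[
|m_Q-m_{Q_*}|\le Cg(x),\quad\text{where }g=\sum_{Q'}b_{Q'}\mathbf 1_{NQ'}.
\]
If $\phi\in L^2(\R^2)$ is nonnegative and $\phi^*$ is its uncentered maximal function, then
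\[
\int g\phi\le N^2\sum_Qb_Q\int_Q\phi^*\le C\|e(u)\|_{L^2(U)}\|\phi\|_{L^2}.
\]
Thus $\|g\|_{L^2}\le C\|e(u)\|_{L^2(U)}$. Using \eqref{eq_korn} once more,
\[
\int_U|\nabla u-m_{Q_*}|^2\le C\sum_Q\int_{\frac12Q}\bigl(|\nabla u-m_Q|^2+g^2\bigr)\le C\int_U|e(u)|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sbv}]
Each point of $\Omega$ has a neighborhood $V$ such that $u\in L^\infty(V)\cap H^1(V\setminus K)$. For points outside $K$, this holds because $u$ is continuous and locally in $H^1$ there. For points of $K$, it follows from Theorem~\ref{thm_main} and from Lemma~\ref{lem_kornjohn} applied in each $U_i$. Covering $\ov U$ by finitely many such neighborhoods gives $u\in L^\infty(U)\cap H^1(U\setminus K)$. A bounded function which is in $W^{1,1}$ outside a closed set of finite length belongs to $SBV$, and its jump set lies in that set up to an $\HH$-null set \cite[Proposition 4.4]{AFP}. Since $\nabla u\in L^2(U\setminus K)$, we obtain $u\in SBV^2(U)$.
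\end{proof}

\end{document}
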